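# A short proof of the regularity of capillary droplets with obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis, Fusco and Morini proved a $C^{1,\tau}$ regularity theorem, $\tau<1/2$, for capillary droplets whose wet region is confined to a $C^{1,1}$ domain. We give a short proof that uses no Harnack inequality, no viscosity solutions and no improvement of flatness at the obstacle. It also shows that, in every dimension, the edge of the domain contains no singular point.

## 1. Introduction

Let $N\ge3$, $n=N-1$, $H=\{x_1>0\}\subset\mathbb R^N$, $\nu_H=-e_1$ and $\sigma\in(-1,1)$. Let $O\subset\partial H$ be relatively open and of class $C^{1,1}$, with relative boundary $\Gamma$. For $E\subset H$ of locally finite perimeter put
$$\mathcal F_\sigma(E;A)=P(E;A\cap H)+\sigma P(E;A\cap\partial H).$$
Let $\mathcal C_O$ be the class of such sets with $\partial^*E\cap\partial H\subset\overline O$. A set $E\in\mathcal C_O$ is a *$(\Lambda,r_0)$-minimizer with obstacle $O$* if
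$$\mathcal F_\sigma(E;B)\le\mathcal F_\sigma(F;B)+\Lambda|E\Delta F|$$
for all balls $B$ of radius $r_0$ and all $F\in\mathcal C_O$ with $E\Delta F\Subset B$. As usual we normalize $\partial E=\overline{\partial^*E}$.

**Main Theorem.** *Let $E$ be a $(\Lambda,r_0)$-minimizer with obstacle $O$, and let $M=\overline{\partial E\cap H}$. There is a closed set $\Sigma\subset M$ such that $M\setminus\Sigma$ is locally a hypersurface with boundary of class $C^{1,\tau}$ for all $\tau\in(0,\frac12)$, and:*

1. *$\Sigma=\emptyset$ if $N=3$, and $\dim_{\mathcal H}\Sigma\le N-4$ if $N\ge4$. The interior part $\Sigma\cap H$ is empty if $N\le7$ and has dimension at most $N-8$ otherwise.*
2. *$\nu_E\cdot\nu_H\ge\sigma$ on $(M\setminus\Sigma)\cap\partial H$, with equality outside $\Gamma$.*
3. *$\Sigma\cap\Gamma=\emptyset$.*

**Previous results.** Without an obstacle, boundary regularity is due to Taylor [T] for $N=3$ and to De Philippis and Maggi [DM] in general. Chodosh, Edelen and Li [CEL] improved the bound on the singular set of minimizers to $N-5$.

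With an obstacle, the theorem without item 3 is Theorem 1.4 of De Philippis, Fusco and Morini [DFM], and I know of no other proof. Their statement places $\Sigma$ in $\partial H$. For $N\ge8$ the classical interior singular set must be added, as above, since $\partial E$ can agree with Simons' cone in a ball inside $H$.

The proof in [DFM] has these steps:

- a viscosity formulation of the problem;
- an extension of Savin's measure estimate, and a boundary partial Harnack inequality;
- three improvement-of-flatness lemmas, one of which rests on the Duzaar–Steffen boundary regularity theorem;
- an iteration that switches between these lemmas by means of a barrier;
- a monotonicity formula for curved obstacles, and dimension reduction along $\Gamma$.

**What is new.** Of these steps we keep only a barrier and the flat case of the monotonicity computation. The argument is as follows.

- Compressing the angle around the edge shows that, in any dimension, each point of $M\cap\Gamma$ has a blow-up that is a wedge (§4).
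- One quadratic barrier transfers this to blow-ups with moving centres. Such a blow-up either equals the wedge or lies inside Young's wedge, where the obstacle is inactive. Hence the normal is continuous (§5).
- So $M$ is a $C^1$ graph, and freezing coefficients gives $C^{1,\tau}$ (§6–7).

Item 3 is a by-product. It means that any improvement of the obstacle-free bound on the singular set carries over to the obstacle problem.

Apart from textbook facts, we quote only the obstacle-free theory and the regularity of the linear Signorini problem. Both are also quoted in [DFM]. No result of [DFM] is used.

**Sources of ideas.** The relaxed energy, the link with the Signorini problem and the use of a barrier to pin steep surfaces come from [DFM], the last following Fernández-Real and Serra [FS]. Using the angle around the edge to classify cones goes back to Allard [A] and Hardt and Simon [HS]. The density, compactness and comparison arguments follow the standard pattern of [Ma, DM].

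**Conventions.** Subsets of $\mathbb R^N$ converge in $L^1_{\rm loc}$, and inclusions between sets of finite perimeter hold up to null sets. We write $\operatorname{spt}S$ for the support of the measure $1_S\,dx$. Thus $M\subset\operatorname{spt}E\cap\operatorname{spt}(H\setminus E)$.

## 2. The two quoted results

Let $\Omega=H$ with the energy $\mathcal F_\sigma$, or $\Omega=\mathbb R^N$ with the perimeter as energy. Call $E\subset\Omega$ a *free $\Lambda$-minimizer* in a ball $B$ if its energy in $B$ exceeds that of $F$ by at most $\Lambda|E\Delta F|$, for **every** $F\subset\Omega$ with $E\Delta F\Subset B$.

Put $M_E=\overline{\partial E\cap\Omega}$. A point of $M_E\cap B$ is *regular* if near it $M_E$ is a hypersurface of class $C^{1,\tau}$ for all $\tau<\frac12$, with boundary $M_E\cap\partial\Omega$, and $\nu_E\cdot\nu_H=\sigma$ on this boundary.

**Theorem A (no obstacle).**

(a) *The non-regular points of a free $\Lambda$-minimizer that lie in $\Omega$ form a set of dimension at most $N-8$, empty if $N\le7$. Those on $\partial\Omega$ form a set of dimension at most $N-4$, empty if $N=3$.*

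(b) *Let $E_k$ be free $\Lambda_k$-minimizers in $B$, with $\Lambda_k\to0$, converging in $B$ to $\Omega\cap\{x\cdot\nu<c\}$, where $|\nu|=1$. If $z_k\in M_{E_k}$ and $z_k\to z\in B$, then $z_k$ is regular for large $k$, and $\nu_{E_k}(z_k)\to\nu$.*

Part (b) is the sequential form of $\varepsilon$-regularity. For interior points see [Ma, Chapters 26 and 28]. For boundary points, (b) is the compactness and $\varepsilon$-regularity theory of [DM, Theorem 2.9 and §3] for the integrand $|\nu|+\sigma\nu\cdot e_1$.

At the boundary, (a) is [T] and [DM, Corollary 1.4]. That corollary is worded for volume-constrained minimizers. Like [DFM], we use it for $\Lambda$-minimizers. This makes no difference to Federer's dimension reduction, whose first blow-up is an exact minimizer in both cases.

For $z\in\mathbb R^n$ with $z_1\ge0$, put
$$U_r(z)=\{x\in\mathbb R^n:|x-z|<r,\ x_1>0\},\qquad T_r(z)=\{x\in\mathbb R^n:|x-z|<r,\ x_1=0\}.$$

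**Theorem B (Athanasopoulos–Caffarelli [AC]; see [PSU, Chapter 9]).** *Let $h$ minimize the Dirichlet integral in $U_1(0)$ among functions that are $\le0$ on $T_1(0)$ and have the same values on the rest of the boundary. Then*
$$\|h\|_{C^{1,1/2}(\overline{U_{1/2}(0)})}\le C\|h\|_{L^2(U_1(0))},$$
*and $\partial_1h\ge0$, $h\,\partial_1h=0$ on $T_1(0)$.*

## 3. Preliminaries

Define the relaxed energy
$$J_O(F;A)=P(F;A)-(1-\sigma)P(F;A\cap O).$$
It agrees with $\mathcal F_\sigma$ on $\mathcal C_O$. We call $E\subset H$ a *$\Lambda$-minimizer of $J_O$ in $B$* if $J_O(E;B)\le J_O(F;B)+\Lambda|E\Delta F|$ for all $F\subset H$ with $E\Delta F\Subset B$.

Such a set is a free $\Lambda$-minimizer away from $\Gamma$. If $B\cap\partial H\subset O$, take $\Omega=H$. If $B\cap O=\emptyset$, take $\Omega=\mathbb R^N$, and note that intersecting a competitor with $H$ does not increase its perimeter.

**Lemma 1.** *A $(\Lambda,r_0)$-minimizer with obstacle $O$ is a $\Lambda$-minimizer of $J_O$ in every ball $B$ of radius $r_0$.*

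*Proof.* Let $F\subset H$ and $E\Delta F\Subset B'\Subset B$, with $B'$ an open ball. Take a smooth $\zeta\ge0$ on $\mathbb R^N$ with $\{\zeta>0\}=B'\setminus\overline O$. For small $t>0$, the diffeomorphism $x\mapsto x+t\zeta(x)e_1$ fixes $\overline O$ and lifts the rest of $B'\cap\partial H$ into $H$. So the image $F_t$ of $F$ belongs to $\mathcal C_O$. As $t\to0$ we have $|F_t\Delta F|\to0$ and $\mathcal F_\sigma(F_t;B)=J_O(F_t;B)\to J_O(F;B)$. Compare $E$ with $F_t$. ∎

**Lemma 2 (density).** *There are $c,C>0$, depending on $N$ and $\sigma$, with the following property. Let $E$ be a $\Lambda$-minimizer of $J_O$ in $B$, let $B_r(x)\Subset B$, and let $\Lambda r\le c$. Then:*

- *$P(E;B_r(x))\le Cr^n$;*
- *$|E\cap B_r(x)|\ge cr^N$ if $x\in\operatorname{spt}E$;*
- *$|(H\setminus E)\cap B_r(x)|\ge cr^N$ if $x\in\operatorname{spt}(H\setminus E)$ and $B_r(x)\cap\partial H\subset O$.*

*Proof.* For bounded $G\subset H$, the divergence theorem for $e_1$ gives $P(G;\partial H)\le P(G;H)$. Hence $\mathcal F_{\pm\sigma}(G;\mathbb R^N)\ge\frac{1-|\sigma|}2P(G)$.

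Let $G=E\cap B_s(x)$, or $G=(H\setminus E)\cap B_s(x)$ for the last claim, and let $m(s)=|G|$. Comparing $E$ with $E\Delta G$ gives, for a.e. $s<r$ and with the respective sign,
$$\tfrac{1-|\sigma|}2P(G)\le\mathcal F_{\pm\sigma}(G;\mathbb R^N)\le2m'(s)+\Lambda m(s).$$
This proves the first claim. Since $\Lambda m\le C\Lambda r\,m^{n/N}$, the isoperimetric inequality gives $m^{n/N}\le Cm'$ when $\Lambda r$ is small. Integrating proves the other two claims. ∎

Let $O_*=\{x_1=0,\ x_N<0\}$ and $J_*=J_{O_*}$. An *entire minimizer* is a $0$-minimizer of $J_*$ in every ball.

**Lemma 3 (compactness).** *Let $E_k$ be $\Lambda_k$-minimizers of $J_{O_k}$ in $B_{R_k}$, where $\Lambda_k\to0$, $R_k\to\infty$ and $O_k\to O_*$ in $L^1_{\rm loc}(\partial H)$. Then a subsequence converges to an entire minimizer.*

*Proof.* By Lemma 2, a subsequence converges to some $F\subset H$. With $Q=\{x_1<0,\ x_N<0\}$ we have, for all $G\subset H$,
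$$2J_*(G;B_r)=(1+\sigma)P(G;B_r)+(1-\sigma)\big[P(G\cup Q;B_r)-P(Q;B_r)\big].$$
So $J_*(\cdot\,;B_r)$ is lower semicontinuous. Also, uniformly in $G$,
$$|J_{O_k}(G;B_r)-J_*(G;B_r)|\le2\mathcal H^n((O_k\Delta O_*)\cap B_r)\to0.$$

Let $G\subset H$ with $G\Delta F$ bounded. For a.e. large $r$, along a further subsequence, $\mathcal H^n((E_k\Delta F)\cap\partial B_r)\to0$. Comparing $E_k$ with $(G\cap B_r)\cup(E_k\setminus B_r)$ gives $J_*(E_k;B_r)\le J_*(G;B_r)+o(1)$. Hence $J_*(F;B_r)\le J_*(G;B_r)$. ∎

## 4. Tangent cones are wedges

Write $x=(x_1,y,x_N)$ with $y\in\mathbb R^{N-2}$. On $\overline H$ use polar coordinates
$$x_1=\rho\sin\theta,\qquad x_N=-\rho\cos\theta,\qquad 0\le\theta\le\pi,$$
so that $O_*=\{\theta=0\}$. Put
$$\nu_\beta=\cos\beta\,e_1+\sin\beta\,e_N,\qquad W_\beta=\{0<\theta<\beta\}=H\cap\{x\cdot\nu_\beta<0\}.$$
Young's angle $\alpha\in(0,\pi)$ is defined by $-\cos\alpha=\sigma$. Thus $\nu_\beta\cdot\nu_H\ge\sigma$ exactly when $\beta\ge\alpha$. Note that $W_\pi=H$.

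**Lemma 4.** *Let $F$ be an entire minimizer with $|F|>0$. Suppose that $r_k\to\infty$, or that $r_k\to0$ and $0\in\operatorname{spt}F$. Then a subsequence of $F/r_k$ converges to $W_\beta$ for some $\beta\in[\alpha,\pi]$.*

*Proof.* By Lemmas 2 and 3, a subsequence converges to an entire minimizer $Z$ with $|Z|>0$.

Let $X$ be a smooth compactly supported field whose flow, for $t\ge0$, maps $H$ into $H$ and $O_*$ onto $O_*$. The first variation formula gives
$$\int_{\partial^*F\setminus O_*}\operatorname{div}^TX\,d\mathcal H^n+\sigma\int_{\partial^*F\cap O_*}\operatorname{div}^TX\,d\mathcal H^n\ge0,\tag{1}$$
where $\operatorname{div}^T$ is the tangential divergence. The same holds for $Z$.

*Step 1: $Z$ is a cone.* Take $X=-\chi(|x|)|x|^{-n}x$, where $\chi\ge0$ equals $1$ on $[a,b]$, is supported in $[a/2,2b]$, and satisfies $|\chi'(t)|\le C/t$. Then
$$\operatorname{div}^TX=-n\chi\,\frac{(x\cdot\nu_F)^2}{|x|^{n+2}}+O\big(|\chi'|\,|x|^{1-n}\big).$$
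The first term vanishes on $\partial H$. By Lemma 2, the integral of the second is bounded independently of $a$ and $b$. So (1) gives
$$\int_{\partial^*F}\frac{(x\cdot\nu_F)^2}{|x|^{n+2}}\,d\mathcal H^n<\infty.$$
This integral is scale invariant. Hence the corresponding integral for $F/r_k$ over any fixed annulus tends to $0$. Therefore $x\cdot D1_Z=0$, and $Z$ is a cone.

*Step 2: $1_Z$ depends only on $\theta$.* Let $0\le\phi\in C_c^\infty(0,\infty)$, and consider on $\overline H$ the field
$$X=-\theta\,\phi(|x|)\,R,\qquad R=\rho\,\nu_\theta=x_1e_N-x_Ne_1.$$
The field $R$ generates rotations, so $\operatorname{div}^TR=0$. The gradient of $\phi(|x|)$ is radial, so it is tangent to the cone and orthogonal to $R$. Finally, $\nabla\theta=\nu_\theta/\rho$. Hence on $\partial^*Z$,
$$\operatorname{div}^TX=-\phi\,\big(1-(\nu_Z\cdot\nu_\theta)^2\big).\tag{2}$$
This vanishes on $\partial H$.

The flow of $X$ is $\theta\mapsto e^{-t\phi}\theta$, with $\rho$ and $y$ fixed. It fixes $O_*$ and maps $H$ into $H$. To make the field smooth, multiply it by $\eta(\rho/\delta)$, where $\eta$ is a cutoff with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and extend it smoothly beyond $\overline H$. This changes (2) by a bounded term supported in $\{\rho\le2\delta\}$. Letting $\delta\to0$, we see that (1) holds for $X$.

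By (2), $\nu_Z=\pm\nu_\theta$ a.e. So the distributional derivatives of $1_Z$ in $\rho$ and $y$ vanish in $H$.

*Step 3: $Z$ is a single wedge.* We now have $Z=Z'\times\mathbb R^{N-2}$. As the perimeter is locally finite, $Z'$ is a finite union of planar sectors. It minimizes the planar version of $J_*$. Indeed, a planar gain, repeated over $|y|<L$, gains order $L^{N-2}$ and costs only $O(L^{N-3})$ on $|y|=L$.

Suppose $\partial Z'$ contained two consecutive rays with angles $0<\theta_1<\theta_2\le\pi$. Since $\theta_2-\theta_1<\pi$, replacing their initial unit segments by the chord would lower the energy. So there is just one such ray, and $Z=W_\beta$.

If $\beta<\pi$, move the foot of the initial unit segment of this ray from $0$ to $-se_N$, with $s>0$. The energy changes by $-s(\cos\beta+\sigma)+O(s^2)$. Hence $\beta\ge\alpha$. ∎

## 5. The normal is continuous

**Lemma 5 (barrier).** *Let $\gamma\in(0,\pi)$, and let $\varepsilon>0$ be small depending on $N,\sigma,\gamma$. Let $E\in\mathcal C_O$ be a $\Lambda$-minimizer of $J_O$ in $B_1$ with $\Lambda\le\varepsilon$. Assume that in $B_1$ we have $O=\{x_1=0,\ x_N<\psi(y)\}$, with $|\psi(y)|\le\varepsilon|y|^2$. Consider either of the cases*

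(i) *$S=E$ and $\nu=\nu_\gamma$;*

(ii) *$S=H\setminus E$, $\nu=-\nu_\gamma$ and $\gamma>\alpha$.*

*If $x\cdot\nu\le\varepsilon/2$ a.e. in $S\cap B_1$, then $x\cdot\nu\le C(N,\gamma)\,\varepsilon|x|$ a.e. in $S\cap B_1$.*

*Proof.* Put
$$q=|x|^2+\frac N{\sin^2\gamma}\,x_1(1-x_1),\qquad\varphi=x\cdot\nu-\varepsilon q,\qquad X=\frac{\nabla\varphi}{|\nabla\varphi|}=\nu+O(\varepsilon).$$
The trace of $D^2q$ on $\nu^\perp$ is $2n-2N=-2$. Therefore
$$\operatorname{div}X=2\varepsilon+O(\varepsilon^2)>\Lambda\quad\text{in }B_1.\tag{3}$$

For $t>0$ let $G=S\cap B_1\cap\{\varphi>t\}$. Since $q\ge|x|^2$ in $H\cap B_1$, we have $|x|^2\le\frac12$ in $G$. So $E\Delta G$ is a competitor for $E$.

For a.e. $t$, the boundary $\partial^*G$ splits, up to an $\mathcal H^n$-null set, into three disjoint parts:

- a part $I\subset\partial^*E\cap H$;
- a part $L\subset H\cap\{\varphi=t\}$, on which $\nu_G=-X$;
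- a part $T\subset\partial H$, on which $\nu_G=-e_1$.

On $T$ we have $\varphi>0$. In case (i) this gives $x_N>\varepsilon|y|^2$, so $T$ misses $\overline O$ and is null because $E\in\mathcal C_O$. In case (ii) it gives $x_N<-\varepsilon|y|^2$, so $T\subset O$. In that case also $X\cdot e_1=-\cos\gamma+O(\varepsilon)>\sigma$.

In both cases, the divergence theorem and then comparison with $E\Delta G$ give
$$\int_G\operatorname{div}X\le\mathcal H^n(I)-\mathcal H^n(L)-\sigma\mathcal H^n(T)\le\Lambda|G|.$$
By (3), $|G|=0$. Letting $t\to0$ gives $x\cdot\nu\le\varepsilon q\le C\varepsilon|x|$ a.e. in $S\cap B_1$. ∎

From now on $E$ is as in the Main Theorem. Fix a point of $M\cap\Gamma$. Choose coordinates so that it is the origin and, near it,
$$O=\{x_1=0,\ x_N<\psi(y)\},\qquad\psi\in C^{1,1},\quad\psi(0)=0,\quad\nabla\psi(0)=0.$$
A *moving blow-up* is a limit of $(E-p_k)/r_k$, where $p_k\in\Gamma$, $p_k\to0$ and $r_k\to0$. By Lemma 3, such limits exist along subsequences and are entire minimizers.

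**Proposition 6.** *There is $\beta\in[\alpha,\pi]$ such that every moving blow-up $F$ with $|F|>0$ has the form $H\cap\{x\cdot\nu_\beta<c\}$ with $c\le0$. If $\beta>\alpha$, then $F=W_\beta$.*

*Proof.* Take a blow-up of $E$ centred at $0$. By Lemma 2 its support contains $0$, so by Lemma 4 it has in turn a blow-up $W_\beta$. A diagonal argument gives $s_j\to0$ with $E/s_j\to W_\beta$. This defines $\beta$. Let $F=\lim(E-p_k)/r_k$ be a moving blow-up with $|F|>0$.

*Step 1: $F\subset W_\beta$, with equality if $\beta>\alpha$.* Take $S$ and $\nu$ as in Lemma 5, either in case (i) with $\gamma=\beta<\pi$, or in case (ii) with $\alpha<\gamma<\beta$. Fix a small $\varepsilon$. For large $j$,
$$x\cdot\nu\le\varepsilon/4\quad\text{on }\operatorname{spt}(S/s_j)\cap B_2.\tag{4}$$
Otherwise, Lemma 2 would put a fixed volume of $S/s_j$ in a ball of radius $\varepsilon/8$ contained in $B_3\cap\{x\cdot\nu>\varepsilon/8\}$, contradicting $E/s_j\to W_\beta$. (In case (ii) the trace of this ball on $\partial H$ lies in $\{x_N<-\varepsilon/8\}$, hence in $O/s_j$, as Lemma 2 requires.)

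Let $R_k\to\mathrm{Id}$ be rotations that fix $e_1$ and take the outer normal of $O$ at $p_k$ to $e_N$. Fix $s=s_j$ satisfying (4), so small that $s<r_0$ and that $\Lambda s$ and $s\|D^2\psi\|_\infty$ are much less than $\varepsilon$. For large $k$, Lemma 5 applies to $R_k(E-p_k)/s$. Its conclusion is invariant under dilations, so
$$R_kx\cdot\nu\le C\varepsilon|x|\quad\text{for a.e. }x\in(S-p_k)/r_k\text{ with }|x|<s/r_k.$$
Let $k\to\infty$ and then $\varepsilon\to0$. Case (i) gives $F\subset W_\beta$, which is trivial when $\beta=\pi$. Case (ii) gives $F\supset W_\gamma$ for all $\gamma\in(\alpha,\beta)$.

*Step 2: the case $\beta=\alpha$.* Write $W=W_\alpha$. The constant field $\nu_\alpha$ calibrates $W$, since $\nu_\alpha\cdot\nu_H=\sigma$. That is, for $G\subset H$ with $G\Delta W\Subset B$,
$$\mathcal F_\sigma(G;B)\ge\int_{B\cap\partial^*G}\nu_\alpha\cdot\nu_G\,d\mathcal H^n=\int_{B\cap\partial^*W}\nu_\alpha\cdot\nu_W\,d\mathcal H^n=\mathcal F_\sigma(W;B).$$

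Now let $G\subset H$ with $G\Delta F\Subset B$. By Step 1, $F\subset W$, so $G\cap W$ competes with $F$ and $G\cup W$ competes with $W$. On subsets of $W$ we have $J_*=\mathcal F_\sigma$. By submodularity of $\mathcal F_\sigma$,
$$\mathcal F_\sigma(F;B)\le\mathcal F_\sigma(G\cap W;B)\le\mathcal F_\sigma(G;B)+\mathcal F_\sigma(W;B)-\mathcal F_\sigma(G\cup W;B)\le\mathcal F_\sigma(G;B).$$
So $F$ is a *free* minimizer in every ball.

By Lemma 4, $F/t_i\to W_{\beta'}$ for some $t_i\to\infty$ and some $\beta'\ge\alpha$. Since $F\subset W$, we have $\beta'=\alpha$. For any $x\in\partial^*F\cap H$, Theorem A(b) gives
$$\nu_F(x)=\nu_{F/t_i}(x/t_i)\to\nu_\alpha.$$
Thus $\nu_F\equiv\nu_\alpha$ in $H$, so $F=H\cap\{x\cdot\nu_\alpha<c\}$. Finally $c\le0$, because $F\subset W$. ∎

**Corollary 7.** *Let $x_k\in M\setminus\Gamma$ and $x_k\to0$. Then $x_k$ is regular for large $k$, and $\nu_E(x_k)\to\nu_\beta$. If $\beta=\pi$, then for large $k$ the projection of $x_k$ onto $\partial H$ is not in $O$.*

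*Proof.* It suffices to argue along subsequences. Let $p_k\in\Gamma$ be a nearest point to $x_k$, and let $r_k=|x_k-p_k|$. We may assume that
$$E_k=(E-p_k)/r_k\to F,\qquad z_k=(x_k-p_k)/r_k\to z.$$
The point $z$ has distance $1$ from the edge $\{\rho=0\}$. By Lemma 2, $z\in\operatorname{spt}F$, so Proposition 6 applies to $F$.

If $z\in H\cup O_*$, the $E_k$ are free $\Lambda r_k$-minimizers near $z$ with $\Omega=H$. Otherwise $z\in\{\theta=\pi\}$, which forces $\beta=\pi$ and $F=H$. The $E_k$ are then free $\Lambda r_k$-minimizers near $z$ with $\Omega=\mathbb R^N$. In both cases Theorem A(b) gives the first assertion.

If $x_k$ projects into $O$, then $B_{r_k}(x_k)\cap\partial H\subset O$. If this happens for infinitely many $k$, Lemma 2 gives $|H\setminus F|>0$, and so $\beta\ne\pi$. ∎

## 6. From $C^1$ to $C^{1,\tau}$

This section takes place in $\mathbb R^n$. Let $K=(-\infty,0]$ or $K=\{0\}$. Write $U=U_r(z)$ and $T=T_r(z)$. We consider functions $w\in H^1(U)$ with $w\in K$ on $T$ that satisfy
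$$\int_Ua(x,\nabla w)\cdot\nabla\zeta\ge-\Lambda\int_U|\zeta|\tag{5}$$
for all $\zeta\in H^1(U)$ with $\zeta=0$ on $\partial U\setminus T$ and $w+\zeta\in K$ on $T$. For a given centre $z$, put
$$e(w,s)=\min_{p\in\mathbb R^n}\int_{U_s(z)}|\nabla w-p|^2.$$

**Lemma 8.** *Let $h$ solve (5) in $U_r(z)$ with $\Lambda=0$ and $a(x,p)=Ap+b$, where $A$ is symmetric and positive definite. Then*
$$e(h,s)\le C(s/r)^{n+1}e(h,r)\qquad\text{for }s\le r,$$
*where $C$ depends only on $n$ and the ellipticity of $A$.*

*Proof.* Adding $(b_1/A_{11})x_1$ to $h$ changes neither $e$ nor the constraint, and replaces $b$ by a vector orthogonal to $e_1$. Such a vector contributes nothing to (5), so we may take $b=0$. After a linear change of variables preserving the half-space, and a scaling, we may assume $A=\mathrm{Id}$ and $r=1$. Then $h$ is harmonic. It is $C^1$ up to the flat boundary, by Theorem B or by odd reflection.

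We claim that whenever $x_1\ge0$ and $|x-z|+s<1$,
$$[\nabla h]_{C^{1/2}(U_{s/2}(x))}\le Cs^{-1/2}\operatorname*{osc}_{U_s(x)}\nabla h.\tag{6}$$
If $h\equiv0$ on $T_s(x)$, or $\partial_1h\equiv0$ on $T_s(x)$, reflect $h$ oddly or evenly. This at most doubles the oscillation of each partial derivative, and (6) follows from interior estimates. This includes the case of empty $T_s(x)$.

Otherwise $K=(-\infty,0]$, and $\{\partial_1h>0\}\cap T_s(x)$ is a nonempty proper open subset of the connected set $T_s(x)$. On this subset, $h$ and its tangential derivatives vanish. So at one of its boundary points in $T_s(x)$ we have $h=0$ and $\nabla h=0$. Hence $|h|\le2s\operatorname{osc}_{U_s(x)}\nabla h$ in $U_s(x)$. Now (6) follows from Theorem B and interior estimates.

Fix $p\in\mathbb R^n$. Let $\bar x$ maximize $(\frac34-|x-z|)^{n/2}|\nabla h(x)-p|$ over $\overline{U_{3/4}(z)}$. Put $d=\frac34-|\bar x-z|$ and $m=|\nabla h(\bar x)-p|$. Then $|\nabla h-p|\le2^{n/2}m$ in $U_{d/2}(\bar x)$. By (6), $|\nabla h-p|\ge m/2$ in $U_{cd}(\bar x)$ for some $c=c(n)>0$. Therefore
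$$\sup_{U_{1/2}(z)}|\nabla h-p|^2\le Cd^nm^2\le C\int_{U_1(z)}|\nabla h-p|^2.$$
Using (6) once more, $[\nabla h]^2_{C^{1/2}(U_{1/4}(z))}\le Ce(h,1)$. This proves the lemma for $s\le\frac14$. For larger $s$ it is trivial. ∎

**Proposition 9.** *Let $w\in C^1(\overline{U_\delta(0)})$ solve (5) in $U_\delta(0)$. Assume that $a$ and $D_pa$ are locally Lipschitz on $\overline{U_\delta(0)}\times\mathbb R^n$, and that $D_pa$ is symmetric and positive definite. Then $w\in C^{1,\tau}(\overline{U_{\delta/2}(0)})$ for every $\tau<\frac12$.*

*Proof.* Let $\omega$ be a modulus of continuity of $\nabla w$. Fix $z\in\overline{U_{\delta/2}(0)}$ and $r<\delta/2$. Let $\bar p$ be the mean of $\nabla w$ on $U=U_r(z)$, and put
$$\ell(p)=a(z,\bar p)+D_pa(z,\bar p)(p-\bar p).$$
Then in $U$,
$$|a(x,\nabla w)-\ell(\nabla w)|\le C\omega(2r)|\nabla w-\bar p|+Cr.$$

Let $h$ solve (5) in $U$ for the field $\ell$ and $\Lambda=0$, with $h=w$ on $\partial U\setminus T$. It is obtained by minimizing a convex quadratic functional. Test the inequality for $w$ with $h-w$, test the one for $h$ with $w-h$, and add:
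$$c\int_U|\nabla(h-w)|^2\le\int_U\big(a(x,\nabla w)-\ell(\nabla w)\big)\cdot\nabla(h-w)+\Lambda\int_U|h-w|.$$
The Young and Poincaré inequalities give
$$\int_U|\nabla(h-w)|^2\le C\omega(2r)^2e(w,r)+Cr^{n+2}.$$
Combining this with Lemma 8, we get for $0<\lambda<1$
$$e(w,\lambda r)\le C\big(\lambda^{n+1}+\omega(2r)^2\big)e(w,r)+Cr^{n+2}.$$

Given $\tau<\frac12$, choose $\lambda$ and then $r_1$ so that $C(\lambda^{n+1}+\omega(2r_1)^2)\le\frac12\lambda^{n+2\tau}$. Then $g(r)=r^{-n-2\tau}e(w,r)$ satisfies $g(\lambda r)\le\frac12g(r)+C'$ for $r\le r_1$. So $g$ is bounded, uniformly in $z$. Campanato's criterion gives $\nabla w\in C^{0,\tau}$. ∎

## 7. Proof of the Main Theorem

**Away from $\Gamma$.** Near each point of $M\setminus\Gamma$, the set $E$ is a free $\Lambda$-minimizer.

There are no points of $M$ in $\partial H\setminus\overline O$. At such a point, a tangent cone would be a perimeter-minimizing cone contained in $H$, hence equal to $H$ [G, Theorem 15.5]. The point would then be regular and so belong to $\partial^*E$, contrary to $E\in\mathcal C_O$.

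Let $\Sigma$ be the set of non-regular points of $M\setminus\Gamma$. By Corollary 7 it does not accumulate on $\Gamma$, so it is closed. Item 3 holds by definition. Theorem A(a) gives item 1, and the definition of a regular point gives the equality in item 2.

**On $\Gamma$.** At each point of $M\cap\Gamma$, define $\nu_E$ to be the vector $\nu_\beta$ given by Proposition 6. Since $\beta\ge\alpha$, we have $\nu_E\cdot\nu_H\ge\sigma$ there. Since $M\setminus\Gamma$ is dense in $M$, Corollary 7 shows that $\nu_E$ is continuous on $M\setminus\Sigma$.

It remains to show that $M$ is a $C^{1,\tau}$ hypersurface with boundary near a point $0\in M\cap\Gamma$. We use the following elementary fact. If $\nu_E\cdot v\ge c>0$ on $\partial^*E\cap V$, with $V$ open and convex, then $1_E$ is nonincreasing in $V$ along an open cone of directions around $v$. So $E\cap V$ is a Lipschitz subgraph in the direction $v$. Write $f(p)=\sqrt{1+|p|^2}$.

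*Case $\beta<\pi$.* Here $\nu_\beta\cdot e_N>0$. Apply the fact with $V=H\cap B_r$ for small $r$, and $v=e_N$. Near $0$ we get $E=H\cap\{x_N<u(x_1,y)\}$, and $M$ is the graph of $u$. Continuity of $\nu_E$ gives $u\in C^1(\overline{U_\delta(0)})$ for small $\delta$. The obstacle condition says that $w=u-\psi\le0$ on $T_\delta(0)$.

Let $\zeta$ be a Lipschitz test function as in (5), with $K=(-\infty,0]$. Compare $E$ with the subgraph of $u+t\zeta$. The wet area changes by $t\int_T\zeta=-t\int_U\partial_1\zeta$. Letting $t\downarrow0$, we find that $w$ satisfies (5) with
$$a(x,p)=Df\big(p+(0,\nabla\psi(y))\big)-\sigma e_1.$$
By density, the same holds for test functions in $H^1$. Proposition 9 gives $u\in C^{1,\tau}$ up to the boundary, for all $\tau<\frac12$.

*Case $\beta=\pi$.* Now $\nu_E$ is close to $-e_1$ on all of $\partial^*E\cap B_r$ for small $r$, including the wet part. Apply the fact with $V=B_r$ and $v=-e_1$. Near $0$ we get $E=\{x_1>u(y,x_N)\}$, with $u\ge0$ Lipschitz.

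By the last assertion of Corollary 7, $u=0$ on $O$. Since $E\in\mathcal C_O$, we have $u>0$ a.e. outside $O$. So $M$ is the graph of $u$ over $\{x_N\ge\psi(y)\}$. On this closed region $u$ is $C^1$, by continuity of $\nu_E$.

For $\zeta$ smooth and supported in $\{x_N>\psi(y)\}$ near $0$, use Lemma 1 to compare $E$ with $\{x_1>(u+t\zeta)_+\}$. This gives
$$\int Df(\nabla u)\cdot\nabla\zeta\ge-\Lambda\int|\zeta|.$$
Hence $w(x_1,y)=u(y,x_1+\psi(y))$ solves (5) in a small half-ball, with $K=\{0\}$ and
$$a(x,p)=D_p\big[f\big(p_1,\;p'-p_1\nabla\psi(y)\big)\big],\qquad p=(p_1,p').$$
Proposition 9 again gives $u\in C^{1,\tau}$ up to the boundary, for all $\tau<\frac12$. This completes the proof. ∎

**Remark.** We have read the condition $\partial^*E\cap\partial H\subset\overline O$ literally. If it is imposed only up to $\mathcal H^n$-null sets, $M$ may touch $\partial H\setminus\overline O$ tangentially at regular points. The proof is otherwise unchanged, and the equality in item 2 then holds on $(M\setminus\Sigma)\cap O$.
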